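\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\J}{\mathbf J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Global symmetry breaking]{Global symmetry breaking for compact group actions in mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Hamiltonian systems with a compact connected symmetry group, the relative equilibria that bifurcate from a symmetric one as the momentum varies are shown to lie on global branches. Only nondegeneracy and orientability conditions on the linearization are needed. The isotropy may be non-Abelian, the momenta singular, and the multiplicities arbitrary. In simple mechanical systems whose equilibria satisfy these conditions, a bounded branch leaving an equilibrium must reach one of opposite Morse parity. At an isolated minimum of the potential, global branches exist with no nondegeneracy assumption.
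\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a Hamiltonian system with compact connected symmetry group $G$, and a relative equilibrium $z_0$ with momentum $\mu_0$ and isotropy group $K$. When the momentum is moved to $\mu_0+t\nu$, part of the symmetry $K$ must in general be given up. Many criteria guarantee that relative equilibria with less symmetry appear for small $t$. The subject of this paper is what becomes of them when $t$ is no longer small.

The main result, Theorem \ref{main}, requires two hypotheses on the linearization at $z_0$. It states that every connected family of relative equilibria of the linearized system with momentum $\nu$ is the origin of a connected branch of true relative equilibria, and that this branch is global. It leaves every compact set, or it reaches another point at which symmetry is gained, or it returns to the level $t=0$ at another relative equilibrium. A sign rule restricts the points that a bounded branch can join.

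For a simple mechanical system, with the momentum moving along a ray $t\mu$, this has the following consequences.
\begin{itemize}
\item From an isolated local minimum of the potential, however degenerate, a branch bifurcates for every nonzero value $\mu$ of the momentum map. It is unbounded or reaches another equilibrium (Theorem \ref{minimum}).
\item If the critical orbits of the potential are nondegenerate and have connected isotropy, a bounded branch leaving an equilibrium reaches one whose Morse index has the opposite parity. If all indices are even, all these branches are unbounded (Theorem \ref{mechanical}).
\end{itemize}

The method is as follows. Near $z_0$ the set of relative equilibria is blown up, so that $z_0$ is replaced by the compact set $F$ of relative equilibria of the linearization. Sets of relative equilibria carry a fixed point index, computed on possibly singular reduced spaces, which is conserved along branches. The difficulty is to show that the index of a component of $F$ is not zero. For non-Abelian $K$ this component may have large dimension, and the relative equilibria born from it depend on higher order terms. We show that it is a symplectic quotient of the product of a flag manifold and a vector space. If the isotropy along it is finite, Kirwan's surjectivity theorem implies that it has no odd cohomology. Its index is then the sum of its Betti numbers, times a sign that depends only on $z_0$, so no cancellation is possible. Singular momenta are reduced to this case by passing to the fixed points of a suitable torus.

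The starting point is the work of Birtea, Puta, Ratiu, and Tudoran \cite{bprt}, which extends that of Hern\'andez-Gardu\~no and Marsden \cite{hm}. There $K$ lies in a maximal torus, every generator of this torus is assumed to give a relative equilibrium, and short branches are obtained from a blow-up and the implicit function theorem. We keep the idea of blowing up but need neither assumption. Further persistence and bifurcation theorems are in \cite{montaldi,rsd,ls,clor,or04,bprt2,mro}. The generic structure is studied in \cite{pr} for free actions and in \cite{sommerfeld} for kernels with linearly independent weights. These results are local.

The scheme of the continuation argument is due to Rabinowitz \cite{rabinowitz}. Equivariant degrees \cite{dancer,rybicki} give global branches of critical orbits in one-parameter families of invariant functions, and global branches of polygonal relative equilibria were found in \cite{gi}. Applied along a line of velocities, such methods do not control the momentum, and may break only one circle of an isotropy torus. Here the momentum is prescribed, which forces the isotropy along the branch to be finite at all regular values. I know of no earlier global theorem of this kind for general compact isotropy. The branches obtained are continua and need not be smooth curves. Their stability is determined here only in one example.

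Sections \ref{sec:re} and \ref{sec:top} collect the required facts on relative equilibria and from topology. The main theorem is proved in \S\ref{sec:main} and applied to simple mechanical systems in \S\ref{sec:mech}. In \S\ref{sec:pend} we deduce that the $n$-fold spherical pendulum has at least $n2^{n-1}$ relative equilibria at every nonzero momentum.

\section{Relative equilibria}\label{sec:re}

The general references for this section are \cite{marsden,or}.

\subsection{Hamiltonian $G$-systems}
Let the compact connected Lie group $G$ act on the symplectic manifold $(P,\omega)$. We identify $\fg^*$ with $\fg$ by an invariant inner product and assume that there is an equivariant momentum map $\J:P\to\fg$. The conventions are $\mathbf i_{X_f}\omega=df$ and $X_{\langle\J,\zeta\rangle}=\zeta_P$. Let $H$ be a smooth invariant Hamiltonian. A point $z$ is a {\bfi relative equilibrium} of an equivariant vector field $X$, in particular of $X_H$, if $X(z)\in\fg\cdot z$. The next two lemmas do not use the connectedness of $G$.

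\begin{lemma}\label{closed}
Let equivariant vector fields $X_n$ converge to $X$ in $C^1_{\rm loc}$. If $z_n$ is a relative equilibrium of $X_n$ and $z_n\to z$, then $z$ is a relative equilibrium of $X$.
\end{lemma}

\begin{proof}
A point is a relative equilibrium exactly when its trajectory stays in its group orbit for small times. This property passes to the limit because $G$ is compact.
\end{proof}

The following vector field is a version of double bracket dissipation \cite{bkmr}.

\begin{lemma}\label{descent}
There is a smooth equivariant vector field $Y_H$, depending linearly on $dH$, which conserves $\J$, vanishes at the relative equilibria, and satisfies $dH(Y_H)<0$ elsewhere.
\end{lemma}

\begin{proof}
Take a locally finite cover by tubes. On each slice choose generators of the invariant polynomials, and cut them off invariantly. By Schwarz's theorem \cite{schwarz} this gives a locally finite family $(f_a)$ such that every invariant function is locally a smooth function of the $f_a$. Put
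\[
Y_H=-\sum_a dH(X_{f_a})\,X_{f_a}.
\]
This field conserves $\J$ by Noether's theorem, and $dH(Y_H)=-\sum_a df_a(X_H)^2$. At a relative equilibrium all $df_a(X_H)$ vanish. Conversely, if they vanish at $z$, then $X_H(z)$ is annihilated by the differentials of all invariant functions. By the slice theorem these are the $G_z$-fixed covectors vanishing on $\fg\cdot z$. As $X_H(z)$ is $G_z$-fixed, it lies in $\fg\cdot z$.
\end{proof}

\subsection{The normal form}\label{nf}
For $z\in P$ put $K=G_z$ and $G_0=G_{\J(z)}$, and split $\fg_0=\fk\oplus\fm$ orthogonally. The group $G_0$ is connected. The {\bfi symplectic slice} $W=\ker T_z\J/(\fg_0\cdot z)$ is a symplectic $K$-module, with momentum map $\langle\J_W(w),\eta\rangle=\frac12\omega(\eta w,w)$.

The Marle--Guillemin--Sternberg normal form identifies a neighborhood of $G\cdot z$ with a neighborhood of the zero section of $G\times_K(\fm\times W)$, in such a way that
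\begin{equation}\label{mgs}
\J[g,\rho,w]=\Ad_g(\J(z)+\sigma),\qquad \sigma=\rho+\J_W(w)\in\fg_0 .
\end{equation}
The Hamiltonian becomes a $K$-invariant function $h(\rho,w)$. Put
\[
\Phi(\sigma,w)=\J_W(w)-\sigma_\fk ,\qquad (\sigma,w)\in\fg_0\times W .
\]
Then $P/G$ is locally $\Phi^{-1}(0)/K$. By the reconstruction equations (\cite{rwl}, \cite[Chapter 7]{or}), the flow on it is induced by the $K$-equivariant system
\begin{equation}\label{ode}
\dot\sigma=[\sigma,\partial_\rho h(\sigma_\fm,w)],\qquad \dot w=X_{h(\sigma_\fm,\cdot)}(w).
\end{equation}
So relative equilibria of $H$ correspond to $K$-relative equilibria of \eqref{ode} in $\Phi^{-1}(0)$.

Give each adjoint orbit $\cO\subset\fg_0$ the symplectic form for which the momentum map is $\sigma\mapsto-\sigma$. On $\cO\times W$ the system \eqref{ode} is then Hamiltonian, with Hamiltonian $h(\sigma_\fm,w)$ and $K$-momentum map $\Phi$.

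A small ball around $\J(z)$ in $\fg_0$ is a slice for the adjoint action. Hence, in a small enough tube, $\J[g,\rho,w]$ lies in this ball if and only if $g\in G_0$.

\section{Some results from topology}\label{sec:top}

Cohomology is taken with rational coefficients.

\subsection{The index}
We use the fixed point index on Euclidean neighborhood retracts (ENRs); see \cite[Chapter VII]{dold}. It is local, additive, and homotopy invariant. It equals the Lefschetz number for a self-map of a compact ENR, and it is unchanged by restriction to an ENR that contains the image of the map. The quotient spaces below are locally homeomorphic to locally compact semialgebraic sets, by the normal form and invariant theory, so they are ENRs.

Let $M$ be an ENR, $f:M\to\mathbb R$ a continuous function, and $E\subset M$ a closed set. A {\bfi descent flow} is a local flow which fixes $E$ pointwise and strictly decreases $f$ along all other orbits. Let $D$ be a compact, relatively open subset of $E$. Define $\ind(D)$ as the fixed point index near $D$ of the time $\tau$ map of a descent flow, for $\tau>0$. This does not depend on $\tau$. Nor does it depend on the flow, because for two descent flows $\varphi,\varphi'$ the homotopy $\varphi_{\theta\tau}\circ\varphi'_{(1-\theta)\tau}$ has no fixed points outside $E$.

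If the data depend continuously on a parameter $s\in[a,b]$, and $D$ is a compact open subset of $\{(s,x)\mid x\in E_s\}$, then $\ind(D_s)$ is independent of $s$. In our applications $E$ is a set of relative equilibria, and Lemma \ref{descent} supplies the flows.

\begin{lemma}\label{bott}
Let a compact group $K$ act on a manifold $Z$. Let $\widetilde F$ be a compact invariant nondegenerate critical manifold of an invariant function, and let $D^-$, $S^-$ be the disk and sphere bundles of its negative normal bundle. Then, in $Z/K$,
\[
\ind(\widetilde F/K)=\chi(D^-/K)-\chi(S^-/K).
\]
\end{lemma}

\begin{proof}
By the equivariant Morse lemma \cite{wasserman}, a neighborhood of $\widetilde F$ is a bundle $D^+\oplus D^-$ of products of unit disks on which $(e^{-\tau}u_+,e^\tau u_-)$ is a descent flow. Let $r$ be the radial retraction onto the unit disk, and put $\psi(u_+,u_-)=(u_+/2,r(2u_-))$. On the quotient, $\psi$ is homotopic to the identity and has Lefschetz number $\chi(D^-/K)$. Its fixed set is $\widetilde F/K\sqcup S^-/K$. Near $\widetilde F$ it is the time $\log2$ map of the flow. Near $S^-$ it takes values in $\{|u_-|=1\}$, so its index there is $\chi(S^-/K)$. Additivity gives the formula.
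\end{proof}

\subsection{Kirwan surjectivity}

\begin{theorem}[{\cite[\S\S5, 9]{kirwan}, \cite{lerman}}]\label{kirwan}
Let a compact connected group $K$ act on a symplectic manifold $Y$ with proper equivariant momentum map $\Phi$. Then the restriction $H_K^*(Y)\to H_K^*(\Phi^{-1}(0))$ is onto.
\end{theorem}

Suppose that $Y$ has no odd cohomology. Since $BK$ has none either, the Serre spectral sequence shows that $H_K^*(Y)$ vanishes in odd degrees. By the theorem, so does the equivariant cohomology of every open and closed subset of $\Phi^{-1}(0)$. Recall also that, for an action with finite stabilizers, equivariant cohomology is the cohomology of the quotient.

\section{Blow-up and global continuation}\label{sec:main}

\subsection{The bifurcation problem}
Fix commuting elements $\mu_0$ and $\nu\ne0$ of $\fg$, and set
\[
\mu(t)=\mu_0+t\nu,\qquad L=G_{\mu_0}\cap G_\nu .
\]
Evaluating roots on $\mu(t)$ shows that $G_{\mu(t)}=L$ for all but finitely many $t$. We study the closed set
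\[
\cE=\{(t,G\cdot z)\in[0,\infty)\times P/G\mid z\text{ is a relative equilibrium},\ \J(z)=\mu(t)\}.
\]
A point of $\cE$, represented by $z$ with $\J(z)=\mu(t)$, is {\bfi ordinary} if
\[
t>0,\qquad G_{\mu(t)}=L,\qquad \nu\perp\fg_z .
\]
Otherwise it is an {\bfi end point}. At an end point with $t>0$, therefore, either the momentum has extra symmetry, or $z$ has a continuous symmetry that cannot be kept when $t$ changes. Ordinary points form an open set, since by \eqref{mgs} the isotropy algebras of nearby representatives are $L$-conjugate to subalgebras of $\fg_z$.

Let $p=(t_p,G\cdot z)$ be an end point, and use the normal form at $z$. As $z$ is a relative equilibrium, $\partial_wh(0,0)=0$, and so
\[
h(\rho,w)=h(0,0)+\langle\rho,\xi\rangle+H_2(w)+O(|\rho|^2+|\rho||w|+|w|^3).
\]
Here $\xi\in\fm$ is fixed by $K$ and $H_2(w)=\frac12\omega(Aw,w)$. The operator $A$ commutes with $K$. It is the linearization on the slice, in the frame moving with velocity $\xi$. Let $W^u$ be the sum of its generalized eigenspaces for eigenvalues with positive real part. We call $p$, or $z$, {\bfi admissible} if the following hold.

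\smallskip
\begin{itemize}
\item[\textbf{(H1)}] \emph{If $Aw\in\fk\cdot w$ and $\J_W(w)=0$, then $w=0$.}
\item[\textbf{(H2)}] \emph{$K$ preserves the orientation of $W^u$.}
\end{itemize}
\smallskip

For finite $K$, (H1) is the invertibility of $A$. In general $Aw=\eta w$ implies $H_2(w)=\langle\J_W(w),\eta\rangle$, so (H1) holds whenever $H_2$ is definite. Condition (H2) is automatic if $K$ is connected or $z$ is spectrally stable. We put
\[
\varepsilon(p)=(-1)^{\dim W^u}.
\]

\subsection{The rescaled equations}
The functions
\[
h_s(\sigma,w)=s^{-2}\big(h(s^2\sigma_\fm,sw)-h(0,0)\big)
\]
extend smoothly to $s=0$, with $h_0=\langle\sigma,\xi\rangle+H_2(w)$. For $s>0$, the map $(\sigma,w)\mapsto(s^2\sigma,sw)$ carries the system \eqref{ode} for $h_s$ to the one for $h$.

Let $\cO^\pm=\Ad_{G_0}(\pm\nu)$. The points of $\cE$ near $p$ with $t=t_p\pm s^2$ then correspond to the $K$-orbits of relative equilibria of $h_s$ in $(\cO^\pm\times W)\cap\Phi^{-1}(0)$. For $s=0$ these relative equilibria are the pairs $(\sigma,w)\in\cO^\pm\times W$ such that, for some $\eta\in\fk$,
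\begin{equation}\label{linear}
Aw=\eta w,\qquad[\xi+\eta,\sigma]=0,\qquad\sigma_\fk=\J_W(w).
\end{equation}
We call them {\bfi linear relative equilibria}, and write $F_p^\pm$ for the set of their $K$-orbits. This set is semialgebraic, so it has finitely many components. The {\bfi sign} of a point of $F_p^\pm$ is $\pm\varepsilon(p)$.

\begin{lemma}\label{apriori}
If $p$ is admissible, there is $c>0$ such that $|w|^2\le c|\sigma|$ for all relative equilibria of \eqref{ode} in $\Phi^{-1}(0)$ near the origin. The sets $F_p^\pm$ are compact, and $p$ is isolated among the end points.
\end{lemma}

\begin{proof}
Suppose that relative equilibria $(\sigma_n,w_n)\to0$ satisfy $|\sigma_n|/|w_n|^2\to0$. Rescale with $s=|w_n|$ and apply Lemma \ref{closed}. A subsequence converges to a relative equilibrium of $h_0$ in $\Phi^{-1}(0)$ with $\sigma=0$ and $|w|=1$, contrary to (H1). The same argument bounds $F_p^\pm$, which is closed by Lemma \ref{closed}.

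The estimate shows that $p$ is isolated in the level $t=t_p$. For $t\ne t_p$ close to $t_p$ we have $G_{\mu(t)}=L$. A point $[g,\rho,w]$ with momentum $\mu(t)$ has $\sigma=(t-t_p)\Ad_{g^{-1}}\nu$. Each element of its isotropy algebra is $\Ad_g\zeta$, with $\zeta\in\fk$ and $\zeta w=0$. Then $\langle\sigma,\zeta\rangle=\langle\J_W(w),\zeta\rangle=0$, so the point is ordinary.
\end{proof}

Define the {\bfi blow-up} $\widehat\cE$ by replacing each admissible end point $p$ with $F_p^+\sqcup F_p^-$, omitting $F_p^-$ if $t_p=0$. Near $F_p^\pm$ the topology is that of the pairs $(s,K\cdot(\sigma,w))$ with $s\ge0$. Neighborhoods of the other points are pulled back from $\cE$. By Lemmas \ref{closed} and \ref{apriori}, the projection $\widehat\cE\to\cE$ is proper and $\widehat\cE$ is a locally compact Hausdorff space. A {\bfi branch} is a connected component of $\widehat\cE$.

\subsection{Splitting of the slice}
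This subsection and the next use only the data $(G_0,K,W,A,\xi)$, an adjoint orbit $\cO\subset\fg_0$, and hypotheses (H1) and (H2).

Let $W^\fk$ be the subspace annihilated by $\fk$, and $W'$ its symplectic complement. Let $W_c\subset W'$ be the generalized eigenspace of $A|_{W'}$ for the imaginary axis, including zero. Let $W_h$ be the symplectic complement of $W_c$ in $W$. All these spaces are invariant under $K$ and $A$.

\begin{lemma}\label{split}
\begin{enumerate}
\item[\textbf{(i)}] $A$ is semisimple on $W_c$.
\item[\textbf{(ii)}] $A-\eta$ is invertible on $W_h$ for every $\eta\in\fk$.
\item[\textbf{(iii)}] A maximal $K$-invariant negative subspace $W_h^-$ of $H_2|_{W_h}$ has dimension congruent to $\dim W^u$ modulo $2$, and $K$ preserves its orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} Suppose the nilpotent part $A_n$ of $A|_{W_c}$ is nonzero. Then $U=\ker A_n\cap\operatorname{im}A_n$ is nonzero, isotropic, and invariant under $K$ and $A$. In particular $\J_W$ vanishes on $U$. Since $U\cap W^\fk=0$, a maximal torus of $K$ has a nonzero weight $\alpha$ on $U\otimes\mathbb C$. The weight space contains an eigenvector $u$ of $A$, with eigenvalue $i\lambda$ say. Choose $\eta$ in the Lie algebra of the torus with $\alpha(\eta)=\lambda$. Then $w=\operatorname{Re}u\ne0$ satisfies $Aw=\eta w$, contrary to (H1).

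\textbf{(ii)} On $W^\fk$ both $\eta$ and $\J_W$ vanish, so (H1) applies. On $W_h\cap W'$ the eigenvalues of $A$ have nonzero real parts, while $\eta$ commutes with $A$ and has imaginary spectrum.

\textbf{(iii)} Split $W_h=W_e\oplus(W^u\oplus W^s)$ according to whether the eigenvalues have zero, positive, or negative real part. On $W_e$ the semisimple part $A_s$ of $A$ is invertible, and $A_s(-A_s^2)^{-1/2}$ is a $K$-invariant complex structure preserving $H_2$. So the negative part of $W_e$ is a complex $K$-module. In $W^u\oplus W^s$, the subspace $W^u$ has half the dimension and $H_2$ vanishes on it. It therefore projects isomorphically and equivariantly onto the negative part. Now use (H2).
\end{proof}

\subsection{The index of a family of linear relative equilibria}
Put $Y=\cO\times W$ and $Z=Y\cap\Phi^{-1}(0)$. Let $F\subset Z/K$ be the compact set of relative equilibria of $h_0$.

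\begin{proposition}\label{positive}
Let $F_0$ be a union of components of $F$, and suppose that $K$ has finite stabilizers on its preimage $\widetilde F_0\subset Z$. Then $F_0$ has no odd cohomology and
\[
\ind(F_0)=(-1)^{\dim W^u}\dim H^*(F_0).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the structure of $\widetilde F_0$.} Put $Y_c=\cO\times W_c$. By Lemma \ref{split}(i), the flow of $X_{h_0}$ on $Y_c$ lies in a torus $R$ whose action commutes with $K$. For $\eta\in\fk$, the zero set of $X_{h_0}-\eta_Y$ is
\[
Y_\eta=\{\sigma\in\cO\mid[\xi+\eta,\sigma]=0\}\times\ker(A-\eta).
\]
It lies in $Y_c$ by Lemma \ref{split}(ii). It is the fixed set of a torus, and hence symplectic. Its first factor is a finite union of adjoint orbits of the centralizer of $\xi+\eta$ in $G_0$. These are flag manifolds, so $Y_\eta$ has no odd cohomology.

Since $X_{h_0}$ conserves $\Phi$, equivariance gives $[\eta,\Phi]=0$ on $Y_\eta$. Thus $\Phi|_{Y_\eta}$ is the momentum map of the centralizer $K_\eta$. It is proper, because by (H1) the quadratic map $\J_W$ has no nontrivial zero on $\ker(A-\eta)$.

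Stabilizers being finite, each $x\in\widetilde F_0$ lies in $Y_\eta$ for a unique $\eta=\eta_x$, which depends continuously and equivariantly on $x$. Let $T_K$ be a maximal torus of $K$. The action of $R\times T_K$ on $Y_c$ has finitely many isotropy groups, so only finitely many sets $Y_\eta$ occur for $\eta$ in the Lie algebra of $T_K$. By uniqueness, only finitely many conjugacy classes of $\eta_x$ occur. Put $\widetilde F_\eta=\widetilde F_0\cap Y_\eta$. Then
\begin{equation}\label{pieces}
\widetilde F_0=\bigsqcup_{[\eta]}K\times_{K_\eta}\widetilde F_\eta,\qquad F_0=\bigsqcup_{[\eta]}\widetilde F_\eta/K_\eta .
\end{equation}
Each $\widetilde F_\eta$ is open and closed in the zero level of $\Phi|_{Y_\eta}$. It is a compact manifold, because the stabilizers on it are finite. By Theorem \ref{kirwan} and the remarks following it, $\widetilde F_\eta/K_\eta^0$ has no odd cohomology. Taking invariants of the finite group $K_\eta/K_\eta^0$, we conclude that $F_0$ has none.

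\textbf{Step 2: nondegeneracy.} Near $\widetilde F_0$ the set $Z$ is a manifold, and $\widetilde F_0$ is the critical set of $h_0|_Z$ there. Let $x\in\widetilde F_\eta$, and let $B$ be the linearization of $X_{h_0}-\eta_Y$ at $x$. On $T_xY=T_xY_c\oplus W_h$ we have $B=B_c\oplus(A-\eta)$, where $B_c$ is semisimple with imaginary spectrum. Also $\ker B=T_xY_\eta$, and $B(\zeta\cdot x)=-[\eta,\zeta]\cdot x$ for $\zeta\in\fk$.

It follows that $\fk\cdot x\cap T_xY_\eta=\fk_\eta\cdot x$, so the pieces in \eqref{pieces} are embedded submanifolds. It also follows that $B$ preserves $\fk\cdot x$ and its symplectic complement $T_xZ$. The Hessian of $h_0|_Z$ at $x$ is $\omega(B\cdot,\cdot)$. Its radical is $\{u\in T_xZ\mid Bu\in\fk\cdot x\}$. Since $B_c$ is semisimple and $A-\eta$ is invertible on $W_h$, the radical equals
\[
\fk\cdot x+(\ker B\cap T_xZ)=T_x\widetilde F_0 .
\]
So $\widetilde F_0$ is a nondegenerate critical manifold.

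\textbf{Step 3: the negative bundle.} The normal space at $x$ is the sum of $N_x=(T_xZ\cap T_xY_c)/T_x\widetilde F_0$ and $W_h$, and these are orthogonal for the Hessian. On $N_x$ the operator $B$ is invertible, semisimple with imaginary spectrum, and skew for the Hessian. So $B(-B^2)^{-1/2}$ is a complex structure on $N_x$ which preserves the Hessian and depends continuously and equivariantly on $x$. With respect to an invariant Hermitian metric, the negative part of $N$ is a complex $K$-bundle.

On $W_h$ the forms $H_2-\theta\langle\J_W,\eta_x\rangle$, $0\le\theta\le1$, are all nondegenerate, by Lemma \ref{split}(ii). The negative part of the second summand is therefore equivariantly isomorphic to $\widetilde F_0\times W_h^-$.

By Lemma \ref{split}(iii), the negative normal bundle has a $K$-invariant orientation, and its rank has the parity of $\dim W^u$. Lemma \ref{bott} and the equivariant Thom isomorphism give $\ind(F_0)=(-1)^{\dim W^u}\chi(F_0)$. By Step 1, $\chi(F_0)=\dim H^*(F_0)$.
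\end{proof}

\subsection{Continuation of the index}
To handle infinite stabilizers we need a variant of the index. Let $S\subset L$ be a torus whose Lie algebra $\fs$ is orthogonal to $\nu$, and let $L_S$ be its centralizer in $L$. When $G_{\mu(t)}=L$, put
\[
M_t=\J^{-1}(\mu(t))/L,\qquad M_t^S=\J^{-1}(\mu(t))^S/L_S .
\]
The natural map $M_t^S\to M_t$ is proper, and $Y_H$ induces descent flows on both spaces. If $D$ is a compact open subset of the set of relative equilibria in $M_t$, let $\ind_S(D)$ be the index of its preimage in $M_t^S$. The empty set has index zero.

\begin{lemma}\label{continue}
Let $D$ be a compact open subset of the part of $\cE$ over an interval $[a,b]$. If $D$ consists of ordinary points, then $\ind_S(D_t)$ does not depend on $t\in[a,b]$.
\end{lemma}

\begin{proof}
It suffices to prove constancy near a value $t_0$ with $D_{t_0}\ne\varnothing$. Let $\Sigma$ be the preimage under $\J$ of a small ball around $\mu(t_0)$ in the Lie algebra of $L$. In the normal form at a point of $D_{t_0}$ we have $G_0=L$, and $\Sigma$ is the submanifold $\{g\in L\}$. Moreover $\nu$ lies in $\fm$ and is fixed by $L$. So the translation $[g,\rho,w]\mapsto[g,\rho+\tau\nu,w]$ is generated by an $L$-equivariant vector field $X$ on $\Sigma$ with $T\J(X)=\nu$.

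An invariant partition of unity gives such a field near the whole preimage of $D_{t_0}$. Its flow identifies a neighborhood of this preimage in $\J^{-1}(\mu(t_0))$ with open subsets of the nearby levels $\J^{-1}(\mu(t))$, equivariantly under $L$. Pull back the descent flows and apply homotopy invariance.
\end{proof}

Let $p$ be admissible and let $F_0$ be a union of components of $F_p^\pm$. For small $s>0$, denote by $F_0(s)\subset M_{t_p\pm s^2}$ the set of relative equilibria that are close to $F_0$ in $\widehat\cE$.

Suppose that $(\sigma,w)$ represents a point of $F_0$. Choose a maximal torus $S'$ of $K_{(\sigma,w)}$, and $g\in G_0$ with $\Ad_g\sigma=\pm\nu$. We say that $gS'g^{-1}$ is {\bfi associated} with this point. This torus lies in $L$. Its Lie algebra is orthogonal to $\nu$, by the last computation in the proof of Lemma \ref{apriori}.

\begin{lemma}\label{local}
Suppose that the stabilizers of the points over $F_0$ have rank at most $\dim S$. Then for small $s>0$,
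\[
\ind_S(F_0(s))=\varepsilon(p)\,n
\]
for an integer $n\ge0$ independent of $s$. If $S$ is associated with a point of $F_0$, then $n>0$.
\end{lemma}

\begin{proof}
We treat the sign $+$; for the other, replace $\nu$ by $-\nu$. After rescaling, the part of $\J^{-1}(\mu(t_p+s^2))$ in the tube is an open subset of the fixed $L$-space
\[
\{(g,w)\in G_0\times W\mid(\Ad_{g^{-1}}\nu)_\fk=\J_W(w)\}/K .
\]
Its $S$-fixed points lie over $(G_0/K)^S$. Let $G_S$ be the centralizer of $S$ in $G_0$, a connected group. Its orbits are open in the compact manifold $(G_0/K)^S$, so there are finitely many, and we consider them one at a time. Replacing $z$ by a $G_0$-translate, we may assume that the orbit passes through $eK$, so that $S\subset K$. Put $K_S=K\cap G_S$. The corresponding part of $M_t^S$ is then identified with an open subset of
\[
\{(\sigma,w)\in\Ad_{G_S}\nu\times W^S\mid\Phi(\sigma,w)=0\}/K_S .
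\]

On $\Ad_{G_S}\nu\times W^S$ the map $\Phi$ takes values in the Lie algebra of $K_S$, and is orthogonal to $\fs$. Averaging velocities over $S$ shows that relative equilibria for $K$ and for $K_S$ coincide there. We have thus obtained the model of Proposition \ref{positive} for the data
\[
(G_S/S,\ K_S/S,\ W^S,\ A|_{W^S},\ \xi).
\]
Hypothesis (H1) is inherited. The invariant complement of $(W^u)^S$ in $W^u$ has a complex structure commuting with $K_S$, defined by a generic element of $\fs$. So (H2) and the parity of $\dim W^u$ are inherited too.

The stabilizer in $K_S$ of a point over $F_0$ contains $S$ as a central subgroup and has rank at most $\dim S$. It is therefore finite modulo $S$. Now deform $h_s$ to $h_0$ and apply Proposition \ref{positive}. We obtain the formula, with $n$ the total Betti number of the set of $S$-fixed linear relative equilibria over $F_0$. This set is nonempty if $S$ is associated with a point of $F_0$.
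\end{proof}

\subsection{Global branches of relative equilibria}

\begin{theorem}\label{main}
Let $C$ be a branch that contains a linear relative equilibrium. Then at least one of the following holds:
\begin{enumerate}
\item[\textbf{(i)}] $C$ is not compact;
\item[\textbf{(ii)}] $C$ contains an end point that is not admissible;
\item[\textbf{(iii)}] $C$ contains linear relative equilibria of both signs.
\end{enumerate}
In particular, let $z_0$ be an admissible relative equilibrium with momentum $\mu_0$, and put $p=(0,G\cdot z_0)$. Then every component of $F_p^+$ lies on a branch that leaves every compact subset of $[0,\infty)\times P/G$ or reaches an end point other than $p$.
\end{theorem}

\begin{proof}
Suppose that all three statements fail. Let $\partial\subset\widehat\cE$ be the preimage of the closed set of end points. Since $C$ is compact and admissible end points are isolated, $C\cap\partial$ is a finite union of components $F_1,\dots,F_k$ of sets $F_p^\pm$. It is open in $\partial$. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. So there is a compact open set $D\supset C$ with $D\cap\partial=C\cap\partial$.

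Among the points of $F_1\cup\dots\cup F_k$ choose one whose stabilizer has the largest rank, and let $S$ be associated with it. Lemma \ref{local} attaches to each $F_j$ an integer $n_j\ge0$, and at least one $n_j$ is positive.

The function $d(t)=\ind_S(D_t)$ is defined for all but finitely many $t>0$, and vanishes for large $t$. Put $d(t)=0$ for $t<0$. Over a short interval around any $t_0\ge0$, the set $D$ is the disjoint union of neighborhoods of those $F_j$ that lie at level $t_0$ and of a compact set of ordinary points. The latter set is empty if $t_0=0$, and it does not contribute to the jump of $d$, by Lemma \ref{continue}. Lemma \ref{local} therefore gives
\[
d(t_0+0)-d(t_0-0)=\sum_{F_j\text{ at level }t_0}\operatorname{sign}(F_j)\,n_j .
\]
Adding all the jumps, we find
\[
\sum_{j=1}^k\operatorname{sign}(F_j)\,n_j=0 .
\]
This is impossible if all the signs agree.

For the last assertion, note that all linear relative equilibria over $p$ have the sign $\varepsilon(p)$, because $F_p^-$ is omitted when $t_p=0$.
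\end{proof}

\begin{remark}
(a) Alternative (iii) does occur. Consider a particle in the plane, in a radial potential that increases from a nondegenerate minimum at $r=0$ to a nondegenerate circle of maxima at $r=1$. The circular orbits $r^3V'(r)=t^2$ form a bounded branch joining the two.

(b) Hypothesis (H1) cannot be dropped. Let $S^1$ act on $\mathbb C^2$ with weights $1,-1$, and take $H=(|a|^2+|b|^2)\operatorname{Re}(ab)$. Then $A=0$, so linear relative equilibria exist for every $\nu$. But for $t\ne0$ the reduced Hamiltonian is $2(t^2+|u|^2)^{1/2}\operatorname{Re}u$, with $u=ab\in\mathbb C$, and it has no critical point.
\end{remark}

\subsection{Toral isotropy}
Suppose that $G_{\mu_0}$ is a torus, as it is when $G$ is Abelian or $\mu_0$ is a regular element. Let $z_0$ be admissible with momentum $\mu_0$, and put $p=(0,G\cdot z_0)$ and $r=\dim K$. By Lemma \ref{split}(i) there are complex coordinates $u_j$ on $W_c$ in which $K$ acts by characters $\chi_j$ and
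\[
\J_W=\tfrac12\sum_j|u_j|^2\alpha_j,\qquad H_2=\tfrac12\sum_j\lambda_j|u_j|^2,\qquad\alpha_j\in\fk .
\]
Call a set of indices a {\bfi $\nu$-basis} if the corresponding $\alpha_j$ form a basis of $\fk$ in which $\nu_\fk$ has positive coordinates.

\begin{corollary}\label{toral}
Assume that $\nu_\fk$ is not a nonnegative combination of fewer than $r$ of the $\alpha_j$. Then $\dim H^*(F_p^+)$ is the number of $\nu$-bases.

Assume in addition that no $r+1$ of the equations $\langle\alpha_j,\eta\rangle=\lambda_j$ have a common solution. Then exactly one curve of relative equilibria bifurcates for each $\nu$-basis, and it continues to a global branch as in Theorem \ref{main}. If the $\chi_j$ of the basis generate the character group of $K$, the curve has trivial isotropy for small $t>0$.
\end{corollary}

\begin{proof}
By Carath\'eodory's theorem, the $\alpha_j$ with $u_j\ne0$ span $\fk$ at every solution of $\J_W(u)=\nu_\fk$. So stabilizers are finite and Proposition \ref{positive} applies. The torus that rotates the $u_j$ independently acts on $F_p^+$. Its fixed points are the solutions supported on a $\nu$-basis, and there is one for each $\nu$-basis. Their number is $\chi(F_p^+)=\dim H^*(F_p^+)$.

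Under the additional assumption, \eqref{linear} has no other solutions. They are nondegenerate by Step 2 of the proof of Proposition \ref{positive}, so each persists uniquely for small $s$. The stabilizer of such a solution is the intersection of the kernels of the $\chi_j$ in the basis, and having trivial isotropy is an open condition.
\end{proof}

\section{Simple mechanical systems}\label{sec:mech}

Let $G$ act by isometries on a connected Riemannian manifold $Q$. Take $P=T^*Q$ and $H(q,p)=\frac12|p|^2+V(q)$, with $V$ invariant. The momentum map is $\langle\J(q,p),\zeta\rangle=\langle p,\zeta_Q(q)\rangle$. A point $(q,p)$ is a relative equilibrium with velocity $\zeta$ exactly when $p$ is dual to $\zeta_Q(q)$ and $q$ is critical for the augmented potential $V-\frac12|\zeta_Q|^2$. In that case
\begin{equation}\label{kinetic}
|p|^2=\langle\J(q,p),\zeta\rangle .
\end{equation}
We take $\mu_0=0$ and $\nu=\mu\ne0$, so that $\mu(t)=t\mu$.

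\begin{lemma}\label{proper}
The end points of $\cE$ are the equilibria $(q,0)$, $dV(q)=0$, at $t=0$. A closed subset of $\cE$ on which $t$ is bounded and $q$ stays in a compact set is compact.
\end{lemma}

\begin{proof}
We always have $\J(q,p)\perp\fg_q$, so the points with $t>0$ are ordinary. At $t=0$, \eqref{kinetic} gives $p=0$.

Suppose that relative equilibria $(q_n,p_n)$ have bounded momenta, that $q_n$ converges, and that $|p_n|\to\infty$. Then $(q_n,p_n/|p_n|)$ is a relative equilibrium for the potential $V/|p_n|^2$. By Lemma \ref{closed}, a subsequence converges to a relative equilibrium of the geodesic flow with $\J=0$ and $|p|=1$. This contradicts \eqref{kinetic}.
\end{proof}

A noncompact branch is therefore {\bfi unbounded}, in the sense that $t$ or $q$ leaves every compact set.

\subsection{Nondegenerate equilibria}
Let $G\cdot q_e$ be a nondegenerate critical orbit of $V$, and put $K=G_{q_e}$. Split the normal space into the positive and negative spaces of the Hessian, $N=N_+\oplus N_-$. The Morse index is $\dim N_-$. Here $W=T^*N$, $\xi=0$, and $H_2$ is the sum of the kinetic energy and $\frac12d^2V(q_e)$. Define the cone
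\[
\Lambda(q_e)=\Ad_G\big(\fk^\perp+\J_W(T^*N_+)\big).
\]

\begin{lemma}\label{equilibrium}
The equilibrium $(q_e,0)$ satisfies {\rm(H1)}, and $W^u\cong N_-$ as a $K$-module. Its set $F_e$ of linear relative equilibria is nonempty if and only if $\mu\in\Lambda(q_e)$. If $N_-=0$, then $\Lambda(q_e)=\J(T^*Q)$.
\end{lemma}

\begin{proof}
The operator $A$ is elliptic on $T^*N_+$ and hyperbolic on $T^*N_-$, and $W^u$ is a graph over $N_-$. If $Aw=\eta w$, the trajectory of $w$ is bounded, so $w\in T^*N_+$. There $H_2$ is positive definite, which gives (H1). It also follows that $F_e\ne\varnothing$ implies $\mu\in\Lambda(q_e)$.

Conversely, if $\mu\in\Lambda(q_e)$, then $(\Ad_G\mu\times T^*N_+)\cap\Phi^{-1}(0)$ is nonempty. The function $H_2$ attains a minimum on it, and by Lemma \ref{descent} a minimum point is a relative equilibrium.

Finally, $\J(T_q^*Q)=\fg_q^\perp$. By the principal orbit theorem, every invariant neighborhood of $(q_e,0)$ therefore carries a positive multiple of every value of $\J$. When $N_-=0$, \eqref{mgs} shows that the cone generated by these values is $\Lambda(q_e)$.
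\end{proof}

\begin{theorem}\label{mechanical}
Assume that every critical orbit of $V$ is nondegenerate, and that its isotropy group preserves the orientation of $N_-$. Let $q_e$ be an equilibrium and $\mu\ne0$.
\begin{enumerate}
\item[\textbf{(i)}] Relative equilibria with momenta $t\mu$, $t>0$, bifurcate from $G\cdot q_e$ if and only if $\mu\in\Lambda(q_e)$.
\item[\textbf{(ii)}] Every component of $F_e$ lies on a branch that is unbounded or reaches an equilibrium whose Morse index has the opposite parity.
\item[\textbf{(iii)}] If $Q$ is compact and all Morse indices are even, each of these branches contains a relative equilibrium with momentum $t\mu$ for every $t>0$.
\end{enumerate}
If $\mu$ is a regular value of $\J$, the isotropy is finite at all points of these branches with $t>0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{proper} and \ref{equilibrium}, all end points are admissible and lie at $t=0$. The sign of $F_e$ is $(-1)^{\dim N_-}$. So Theorem \ref{main} gives (ii), and (iii) follows by connectedness. By (ii), bifurcation occurs if $F_e\ne\varnothing$. The converse holds because $\widehat\cE\to\cE$ is proper. This proves (i). The last statement holds because $t\mu$ is a regular value whenever $\mu$ is.
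\end{proof}

\begin{corollary}\label{count}
Let $Q$ be compact, let $V$ be as in Theorem \ref{mechanical}, and let $\mu\ne0$ be a regular value of $\J$. Sum over the critical orbits to form
\[
b(\mu)=\sum_e(-1)^{\dim N_-(e)}\dim H^*(F_e).
\]
Then for any invariant metric and any invariant potential on $Q$, there are at least $|b(\mu)|$ orbits of relative equilibria with momentum $t\mu$, for each $t>0$ at which the reduced Hamiltonian has only nondegenerate critical points.
\end{corollary}

\begin{proof}
Apply Proposition \ref{positive} and Lemma \ref{continue} with $S$ trivial. The set of all relative equilibria in $M_t$ has index $b(\mu)$ for every $t>0$. The proof of Lemma \ref{proper} is uniform along a linear homotopy of metrics and potentials, so this index depends on neither. By Lemma \ref{bott}, a nondegenerate relative equilibrium has index $0$ or $\pm1$.
\end{proof}

For example, let $G$ be a torus and suppose that the critical points of $V$ are isolated fixed points of the action. Then all Morse indices are even. Each plane of $N_+$ with weight $\alpha$ contributes the weights $\pm\alpha$ to $W_c$. By Corollary \ref{toral}, $b(\mu)$ is the total number of bases of $\fg$ among the weights of the spaces $N_+(e)$. For nonresonant frequencies the bound is attained when $t$ is small.

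\subsection{Degenerate minima}

\begin{theorem}\label{minimum}
Let $G\cdot q_e$ be an isolated critical orbit at which $V$ has a local minimum. For every nonzero $\mu\in\J(T^*Q)$, the component of $\cE$ containing this equilibrium is unbounded or contains another orbit of equilibria.
\end{theorem}

\begin{proof}
Normalize $V(q_e)=0$. Let $V_0$ be the squared distance to $G\cdot q_e$, defined near the orbit. It has a nondegenerate minimum, so by Lemma \ref{equilibrium} it has linear relative equilibria with momentum $\mu$. Let $S$ be associated with one whose stabilizer has the largest rank. For an invariant open set $U\subset Q$ put
\[
X(U)=\big(\J^{-1}(\mu)\cap T^*U\big)^S/L_S .
\]
Scaling $p$ identifies this space with the one defined by $t\mu$.

For small $c>0$ let $U_c$ be the component of $\{V<c\}$ containing the orbit. Its closure is compact and contains no other critical orbit. By Lemma \ref{proper} there is $t_1>0$ such that the relative equilibria over $U_c$ with $0<t\le t_1$ all have $V<c/2$. Let $d(V)$ be their index $\ind_S$ at such a level $t$. We claim that
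\begin{equation}\label{euler}
d(V)=\chi(X(U_c)).
\end{equation}

Choose a diffeomorphism $f:[0,c)\to[0,\infty)$ with $f'\ge1$ which is the identity on $[0,c/2]$. If $(q,p)$ is a relative equilibrium for the potential $f\circ V$, then $(q,f'(V(q))^{-1/2}p)$ is one for $V$. So the two potentials have the same relative equilibria over $U_c$ at level $t$, and agree near them. The energy for $f\circ V$ is proper and bounded below on $X(U_c)$. Its descent flow therefore deformation retracts $X(U_c)$ onto a compact sublevel set with all the relative equilibria in its interior. This set is an ENR, being a retract of one, and the Lefschetz formula gives \eqref{euler}. The same argument gives $d(V_0)=\chi(X(B))$ for a small metric tube $B$ around the orbit.

For $c'<c$, the gradient flow of $V$ shows that the inclusion $U_{c'}\subset U_c$ is isotopic to a diffeomorphism through equivariant open embeddings. Cotangent lifts of these embeddings preserve $\J$. Hence $X(U_{c'})\subset X(U_c)$ is a homotopy equivalence, and the same holds for nested tubes. Choosing $B'\subset U_{c'}\subset B\subset U_c$, we see that $X(U_{c'})\subset X(B)$ is a homotopy equivalence too. So $d(V)=d(V_0)$, and $d(V_0)>0$ by Lemma \ref{local}.

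If the component in the statement were compact and contained no other equilibrium, it would have a compact open neighborhood $D$ in $\cE$ with no other end point. By Lemma \ref{continue}, $\ind_S(D_t)=d(V)>0$ for all $t>0$. This is impossible, since $D_t$ is empty for large $t$.
\end{proof}

\section{The multiple spherical pendulum and its stable branch}\label{sec:pend}

Consider $n$ massless rods of lengths $\ell_i$, joined in a chain suspended from a fixed point, with a mass $m_i>0$ at the end of the $i$th rod. Then $Q=(S^2)^n$, and $G=S^1$ acts by rotations about the vertical. Write the direction of the $i$th rod as $(a_i,c_i)\in\mathbb C\times\mathbb R$, and put $M_i=\sum_{k\ge i}m_k$. The potential and the locked inertia are
\[
V=g\sum_iM_i\ell_ic_i,\qquad\mathbb I=\sum_{i,j}B_{ij}a_i\bar a_j,\qquad B_{ij}=\ell_i\ell_jM_{\max(i,j)} .
\]
The case $n=2$ is the example of \cite{ms,hm,bprt}. The labels used below to separate the branches are a discrete form of the nodal classes of the rotating string \cite{kolodner,rabinowitz}.

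\begin{theorem}
For all masses and lengths, $n2^{n-1}$ pairwise disjoint branches bifurcate from the vertical equilibria. Each contains a relative equilibrium with trivial isotropy at every momentum $t>0$, and for small $t$ there are exactly $n2^{n-1}$ orbits of relative equilibria. The branch born from the slowest mode of the hanging state is a smooth curve, and it is Lyapunov stable modulo rotations for all $t>0$.
\end{theorem}

\begin{proof}
The equilibria are the $2^n$ vertical configurations. They are nondegenerate and have even Morse index, and the action is free away from them. A relative equilibrium with $t>0$ and velocity $\zeta$ has $a\ne0$ and $\zeta>0$. For some multipliers $\kappa_i$ it satisfies
\[
\operatorname{diag}(\kappa)\,a=\zeta^2Ba,\qquad\kappa_ic_i=-gM_i\ell_i .
\]
Hence no $c_i$ vanishes, and $\zeta^2$ is a positive eigenvalue of the pencil $(\operatorname{diag}(\kappa),B)$.

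The matrix $B$ is positive definite, and its inverse is tridiagonal with nonzero entries next to the diagonal. In terms of $\operatorname{diag}(\kappa)a$ the eigenvalue equation is thus a three-term recurrence. So the eigenvalues are real and simple. The number of positive ones is the number $k$ of rods with $c_i<0$.

At an equilibrium these $k$ eigenvalues are the squared normal frequencies. By Corollary \ref{toral}, $F_e$ has one point for each of them, and each point gives one local curve. In all there are $\sum_kk\binom nk=n2^{n-1}$.

Label a point of $\widehat\cE$ by the signs of the $c_i$ and by the position of $\zeta^2$ among the positive eigenvalues. At a linear relative equilibrium, $\zeta$ is the element $\eta$ of \eqref{linear}. The velocity and the pencil are continuous on $\widehat\cE$, so the label is constant on branches. Different linear relative equilibria have different labels, and hence lie on different branches. By Theorem \ref{mechanical}(iii), each of these branches reaches every $t>0$.

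On the branch of the slowest hanging mode, all $c_i<0$ and $a$ is a Perron vector of the positive matrix $\operatorname{diag}(\kappa)^{-1}B$. So if we write $a_j=\sqrt{y_j}\,e^{i\theta_j}$, all the $\theta_j$ are equal. With equal phases, $V=-g\sum M_i\ell_i\sqrt{1-y_i}$ has positive definite Hessian in $y$, and $\mathbb I=\sum B_{ij}\sqrt{y_iy_j}$ is concave. Hence the amended potential $V+t^2/(2\mathbb I)$ has positive definite Hessian in $y$, and has at most one critical point in $(0,1)^n$.

At this point the mixed derivatives in $y$ and $\theta$ vanish. The Hessian in $\theta$ is a positive multiple of $\sum B_{ij}\sqrt{y_iy_j}\,(\delta\theta_i-\delta\theta_j)^2$. The point is therefore a nondegenerate minimum modulo rotations. Smoothness of the branch follows from the implicit function theorem, and stability from the energy-momentum method \cite{marsden}.
\end{proof}

\end{document}
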